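\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\ROB}[1]{\textsc{LocRob}-\textsc{#1}}
\newcommand{\OPT}{\mbox{\textsc{opt}}}

\begin{document}

\begin{center}
{\LARGE Trees and tours in graphs with\\[4pt] correlated locational uncertainty}\\[10pt]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
We study network design problems in which an adversary places the vertices in a metric space after the edges have been chosen. Earlier work assumes that the positions of different vertices vary independently. We allow arbitrary correlations: the uncertainty set is a union of $K$ product sets, for instance a list of $K$ scenarios. In every metric space, we give an $O(\log\log K)$-approximation for spanning trees in arbitrary graphs, and for tours and Steiner trees in complete graphs. The best previous ratio was $O(\log K/\log\log K)$. We also prove a nearly matching hardness of $\Omega(\log\log K/\log\log\log K)$. The algorithm rests on a strengthening of the recent thin tree theorem: a fractional spanning tree can be rounded to a thin tree that also respects $K$ arbitrary budgets, up to a constant factor and an additive $O(\log K)$. Finally, we show that the spanning tree problem has no approximation scheme on the real line unless $\mathcal{P}=\mathcal{NP}$, even with independent positions. This answers a question of Bougeret, Omer and Poss.

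\noindent\hrulefill

\section{Introduction}

The edges of a network often have to be chosen before the positions of its vertices are known. Let $\GG=(V,E)$ be a connected graph on $n\ge2$ vertices, and let $\Pi$ be a problem whose feasible solutions are subsets of $E$. A \emph{scenario} $u=(u_i)_{i\in V}$ places each vertex in a metric space $(\mathcal{M},d)$. Given a finite set $\U$ of scenarios, the locational robust counterpart of $\Pi$ is
\begin{equation}\tag{\textsc{LocRob}-$\Pi$}
\OPT=\min_{F\text{ feasible}}c(F),\qquad c(F)=\max_{u\in\U}\sum_{\{i,j\}\in F}d(u_i,u_j).
\end{equation}
We consider the minimum spanning tree (\textsc{mst}), traveling salesman (\textsc{tsp}) and Steiner tree (\textsc{stp}) problems.

Bougeret, Omer and Poss (2023) introduced this general model for product sets $\U=\times_{i\in V}\U_i$, and left correlated uncertainty sets as a question for future work. We take
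\[
\U=\bigcup_{k=1}^K\ \times_{i\in V}\,\U_i^k .
\]
The input lists the finite sets $\U^k_i\subseteq\mathcal{M}$ and the rational distances between their points. The independent model is the case $K=1$. When all the $\U_i^k$ are singletons, $\U$ is an arbitrary list of $K$ scenarios. In asymptotic bounds we assume that $K$ exceeds a suitable constant, since product sets may be repeated.

\begin{example}[A fixed visiting order]
A technician visits the same customers in the same order every day. The customers move between sites according to a common schedule with $K$ types of day, and the order should minimize the longest daily tour. Ignoring the correlation can badly misstate the cost. If all customers are at one site on some days, and all at a second site on the others, every order has cost zero. With independent positions, the adversary would make the technician alternate between the two sites.
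\end{example}

For product sets, constant ratios are obtained by replacing each uncertain distance with its maximum. This was shown for tours by Citovsky, Mayer and Mitchell (2017), and in general by Bougeret, Omer and Poss (2024). With correlations, the same substitution leads to a min-max problem with $K$ cost vectors. For spanning trees, that problem has an approximation scheme when $K$ is fixed (Aissi et al.\ 2005). When $K$ is part of the input, dependent randomized rounding gives the ratio $O(\log K/\log\log K)$ (Chekuri et al.\ 2010). For arbitrary costs, this matches the integrality gap of the standard relaxation, and an almost logarithmic hardness is known (Kasperski and Zieli\'nski 2011, 2018). To our knowledge, no better ratio was known when the $K$ cost vectors are metrics.

Our approach uses thin trees. A spanning tree $T$ is \emph{$C$-thin} with respect to a fractional spanning tree $x$ if the number of edges of $T$ in every cut is at most $C$ times the $x$-weight of that cut. Following Asadpour et al.\ (2017) and Anari and Oveis Gharan (2015), OpenAI (2026a,b) proved that $O(1)$-thin trees exist and can be found in polynomial time, with \emph{one} linear cost preserved up to a constant. Blauth and Zenklusen (2026) preserve one cost exactly when thinness is required only on a laminar family. Thinness controls Euclidean lengths, but in general metrics it only yields the ratio $O(\log n)$.

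Our contributions are the following.
\begin{itemize}
\item We give an $O(\log\log K)$-approximation for \ROB{mst} in every graph and every metric space, and for \ROB{tsp} and \ROB{stp} in complete graphs (Theorem~\ref{thm:main}). The triangle inequality thus improves the ratio for min-max spanning trees almost exponentially.
\item We show that this ratio is optimal up to a factor $O(\log\log\log K)$, under a standard complexity assumption (Theorem~\ref{thm:hard}).
\item We construct thin trees that respect $K$ budgets at once (Theorem~\ref{thm:thin}). The main new ingredient is a version of the Kadison--Singer signing theorem with linear side constraints (Lemma~\ref{lem:sign}), proved with a ratio of determinants that forms a supermartingale.
\item We prove that \ROB{mst} is $\mathcal{NP}$-hard to approximate within some constant on the real line, already for $K=1$ (Proposition~\ref{prop:line}). Bougeret et al.\ (2023) left open whether it is $\mathcal{NP}$-hard in any Euclidean space.
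\end{itemize}

The double logarithm arises as follows. Suppose that $x$ has length $B$ in some scenario. Edges shorter than $B/\log K$ are controlled by a budget. For the longer edges, the metric can be replaced by a net of $O(\log^2K)$ points. This net embeds into $\ell_1$ with distortion $O(\log\log K)$, so thinness controls these edges. The difficulty is to obtain both properties from the same tree.

Section~\ref{sec:hard} proves the lower bounds. Section~\ref{sec:thin} constructs thin trees with budgets, and Section~\ref{sec:approx} derives the approximation algorithm. One technical lemma is proved in the appendix. The algorithm uses two results from 2026 preprints, stated as Facts~\ref{fact:KS} and~\ref{fact:hier}. The lower bounds do not depend on them.

For a multigraph $H$ on $V$, we write $\delta_H(S)$ for the edges leaving $S\subseteq V$, and $\delta_H(\PP)$ for the edges between different parts of a partition $\PP$ of $V$. We omit the subscript for $\GG$, and write $w(F)=\sum_{e\in F}w_e$. A metric on $V$ may assign distance zero to distinct vertices.

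\section{Hardness results}\label{sec:hard}

We use the following classical result in both the lower and the upper bounds.

\begin{fact}[Nash-Williams 1961, Tutte 1961, Edmonds 1965]\label{fact:NWT}
A multigraph $H$ has $r$ edge-disjoint spanning trees if and only if $|\delta_H(\PP)|\ge r(|\PP|-1)$ for every partition $\PP$ of its vertices. The trees can be found in polynomial time.
\end{fact}

\subsection{General metric spaces}

\begin{theorem}\label{thm:hard}
There is a constant $\gamma>0$ such that \ROB{mst} has no polynomial-time approximation with ratio $\gamma\log\log K/\log\log\log K$, unless \textsc{3-sat} formulas of size $s$ can be decided in time $s^{O(\log\log s)}$. It has no constant-factor approximation unless $\mathcal{P}=\mathcal{NP}$. Both statements hold for complete graphs and lists of $K$ scenarios, and also for \ROB{tsp} and \ROB{stp}.
\end{theorem}

\begin{proof}
We reduce from \textsc{label cover}. An instance is a bipartite graph with a map $\pi_f:[p]\to\Sigma$ for each edge $f$, where $p\ge 2$. Left vertices receive labels in $[p]$ and right vertices receive labels in $\Sigma$. An edge $f$ is satisfied if $\pi_f$ maps the label of its left end to the label of its right end. Let $h\ge2$ be an integer. By the PCP theorem (Arora et al.\ 1998) and parallel repetition (Raz 1998), a formula of size $s$ can be turned in time $s^{O(\log h)}$ into an instance with $p,|\Sigma|\le h^{O(1)}$ and the following property. If the formula is satisfiable, some labeling satisfies all edges. Otherwise, every labeling satisfies less than a fraction $h^{-3}$ of them.

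\emph{The gadget.} Start with $n_0=(4p)^{2h}$ isolated vertices. While possible, join two vertices of degree less than $4p$ that are at distance at least $2h$. The resulting graph has girth greater than $2h$. Its vertices of degree less than $4p$ lie in a ball of radius $2h-1$, so there are at most $n_0/2$ of them, and the graph has at least $pn_0$ edges. Take an inclusion-minimal set $W$ with $|W|\ge2$ that spans at least $p(|W|-1)$ edges. By minimality, every partition $\PP$ of $W$ is crossed by at least $p(|\PP|-1)$ edges. Hence $W$ carries edge-disjoint spanning trees $\Gamma_1,\dots,\Gamma_p$. Let $\Gamma$ be their union, $m=|W|-1$ and $t=\lceil m/h\rceil$. Since $\Gamma$ contains a cycle, $m\ge 2h$, so $ht\le2m$.

\emph{The instance.} Take a copy of $\Gamma$ for each left vertex $v$, and glue the copies at one common vertex $o$. Let $\GG$ be the complete graph on the resulting vertex set. For a left vertex $v$ and $Q\subseteq E(\Gamma)$, define a metric $d_{v,Q}$ as follows. In copy $v$, give length $h$ to the edges of $Q$ and length $1$ to the other edges, take shortest-path distances, and truncate them at $h$. Place the vertices of all other copies at $o$. There are two types of scenarios.
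\begin{enumerate}
\item[(a)] The metrics $d_{v,Q}$ with $|Q\cap\Gamma_a|\le t$ for all $a\in[p]$.
\item[(b)] The metrics $\frac1h\sum_{i=1}^hd_{v_i,Q_i}$ obtained from edges $f_1,\dots,f_h$ with a common right end and pairwise disjoint sets $\Sigma_1,\dots,\Sigma_h\subseteq\Sigma$. Here $v_i$ is the left end of $f_i$, and $Q_i$ is the union of the trees $\Gamma_a$ with $\pi_{f_i}(a)\in\Sigma_i$.
\end{enumerate}
Type (b) adapts the consistency scenarios of Kasperski and Zieli\'nski (2011). Each of these metrics $d'$ is realized in $\mathcal{M}=\ell_\infty^n$ by the positions $u_i=(d'(i,j))_{j\in V}$.

Suppose that a labeling satisfies all edges. In copy $v$, select the tree $\Gamma_a$, where $a$ is the label of $v$. The union is a spanning tree. A scenario of type (a) costs at most $m+ht\le3m$. In a scenario of type (b), the label of the right end lies in at most one set $\Sigma_i$. The corresponding term costs at most $hm$, and every other term costs at most $m$, so the average is at most $2m$. Hence $\OPT\le3m$.

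Conversely, let $T$ be a spanning tree of $\GG$ with $c(T)<hm/2$. Fix $v$, contract the other copies into $o$, and choose a spanning tree $T_v$ in the image of $T$. Call an edge of $T_v$ \emph{near} if its ends are joined in $\Gamma$ by a path with fewer than $h$ edges. This path is unique because of the girth. Any $j$ near edges form a forest, so their paths contain at least $j$ distinct edges. By Hall's theorem, we can choose distinct representatives, one on the path of each near edge. Let $R_v$ be the set of representatives. An edge of $T_v$ has $d_{v,Q}$-length $h$ if it is not near, or if its representative lies in $Q$. Therefore
\begin{equation}\label{eq:rep}
d_{v,Q}(T)\ge h\,(m-|R_v\setminus Q|)\ge h\,|R_v\cap Q|\qquad\text{for every }Q.
\end{equation}

Let $L_v=\{a:|R_v\cap\Gamma_a|>t\}$ and $m_v=\sum_{a\in L_v}|R_v\cap\Gamma_a|\le m$. Form $Q$ from $R_v$ by keeping only $t$ edges of $\Gamma_a$ for each $a\in L_v$. This defines a scenario of type (a), so \eqref{eq:rep} gives $m-m_v+t|L_v|<m/2$. Consequently, $m_v>m/2$ and $1\le|L_v|<h$.

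Suppose that $h$ edges $f_i$ with a common right end have pairwise disjoint sets $\Sigma_i=\pi_{f_i}(L_{v_i})$. In the associated scenario of type (b), term $i$ costs at least $hm_{v_i}>hm/2$ by \eqref{eq:rep}, a contradiction. Thus, at each right vertex, a maximal disjoint family among the sets $\pi_f(L_v)$ has fewer than $h$ members. Its union has fewer than $h^2$ labels and meets each of these sets. Label the right vertex uniformly from this union, and each left vertex $v$ uniformly from $L_v$. Every edge is then satisfied with probability at least $h^{-3}$, so the formula is satisfiable.

\emph{The parameters.} Any ratio below $h/6$ therefore decides the formula. For constant $h$, the reduction is polynomial. Otherwise, take the largest $h$ for which the bound $pn_0\le h^{O(h)}$ is at most $\log_2s$, so that $h=\Theta(\log\log s/\log\log\log s)$. The number of scenarios is at most
\[
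s^{O(\log h)}\,2^{pn_0}+s^{O(h\log h)}(h+1)^{|\Sigma|}=s^{O(\log\log s)},
\]
and the running time has the same form. Hence $h=\Omega(\log\log K/\log\log\log K)$.

Finally, \textsc{stp} contains \textsc{mst}. Every tour contains a spanning tree, and visiting a tree in depth-first order gives a tour at most twice as long in every scenario. The gap for \textsc{tsp} is thus at least $h/12$.
\end{proof}

The same reduction applies to randomized algorithms, under the randomized versions of the two assumptions.

\subsection{The real line}

\begin{proposition}\label{prop:line}
For some $\varepsilon>0$, it is $\mathcal{NP}$-hard to approximate \ROB{mst} within $1+\varepsilon$, even when $K=1$, $\mathcal{M}=\mathbb{R}$, and each $\U_i$ consists of at most two integers in $[-5,5]$.
\end{proposition}

\begin{proof}
Consider \textsc{3-sat} formulas in which each variable occurs five times. It is $\mathcal{NP}$-hard to distinguish satisfiable formulas from those in which every assignment violates a fixed positive fraction of the clauses (Feige 1998).

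Create a \emph{mobile} vertex $v$ with $\U_v=\{-5,5\}$ for each literal and each clause. Let $t_v$ be the number of occurrences of $v$ if it is a literal, and $t_v=1$ if it is a clause. Add the following vertices with fixed positions:
\begin{itemize}
\item a root at $0$, adjacent to all mobile vertices;
\item for each mobile vertex $v$, a vertex at $-t_v$, adjacent only to $v$;
\item for each variable, an \emph{item} at $5$, adjacent to its two literals;
\item for each occurrence of a literal in a clause, an \emph{item} at $1$, adjacent to both.
\end{itemize}
Every edge joins a mobile vertex to a fixed position $z\in[-5,5]$, and has length $5\mp z$ when the mobile vertex is at $\pm5$. For a spanning tree $T$, let $\ell_v$ be the sum of the positions of the items adjacent to $v$ in $T$. The adversary treats each mobile vertex separately, so
\[
c(T)=5(n-1)+\sum_v|\ell_v-t_v|.
\]
Let $c^*$ be $5(n-1)-\sum_vt_v$ plus the sum of the positions of all items.

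Given a satisfying assignment, take all edges at the root and all pendant edges. Attach each variable item to its true literal. Attach each occurrence item to its clause if its literal is true, and to its literal otherwise. This spanning tree has $\ell_v\ge t_v$ for all $v$, so it costs $c^*$.

Given any spanning tree $T$, assign each item to one of its neighbors in $T$. Let $\ell'_v\le\ell_v$ be the sum of the positions assigned to $v$. Since $|\ell_v-t_v|\ge(\ell'_v-t_v)^+=\ell'_v-t_v+(t_v-\ell'_v)^+$,
\[
c(T)\ge c^*+\sum_v(t_v-\ell'_v)^+ .
\]
Declare a literal true if it receives its variable item. A violated clause either receives no item, or takes an occurrence item from a false literal. In both cases it accounts for its own unit of the last sum. As $c^*$ is at most linear in the number of clauses, the result follows.
\end{proof}

\section{Thin trees with many budgets}\label{sec:thin}

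This section proves the following rounding theorem, which involves no metric.

\begin{theorem}\label{thm:thin}
There is an absolute constant $C$ with the following property. Given a rational point $x$ in the spanning tree polytope of $\GG$ and rational vectors $w^1,\dots,w^K\in[0,1]^E$, $K\ge2$, one can find in expected polynomial time a spanning tree $T$ in the support of $x$ such that
\[
|\delta_T(S)|\le C\,x(\delta(S))\quad\forall S\subseteq V,
\qquad
w^k(T)\le C\,(w^k\cdot x+\log K)\quad\forall k\in[K].
\]
\end{theorem}

We follow the scheme of OpenAI (2026a,b), which repeatedly halves a packing of spanning trees and builds on Harvey and Olver (2014). Our task is to make each halving also halve the $K$ budgets. Independent random signs would halve the budgets but not all the cuts, while the Kadison--Singer signing gives no guarantee on the budgets.

\subsection{Known tools}

For an edge $e=\{i,j\}$, oriented arbitrarily, let $b_e=b_{ij}=\mathbf{1}_i-\mathbf{1}_j$, and let $L_H=\sum_{e\in H}b_eb_e^\top$. Matrices indexed by $V$ are symmetric and vanish on the all-ones vector. Inverses and definiteness refer to its orthogonal complement.

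\begin{fact}[Constructive Kadison--Singer theorem]\label{fact:KS}
Given rational vectors $v_1,\dots,v_m$ with $\sum_ev_ev_e^\top\preceq I$ and $\|v_e\|^2\le\varepsilon$, one can find in polynomial time signs $s_e\in\{-1,1\}$ with $\|\sum_es_ev_ev_e^\top\|=O(\sqrt\varepsilon)$.
\end{fact}

The signs exist by Marcus, Spielman and Srivastava (2015). The algorithm is due to Ezeunala and Jiang (2026); a rational implementation is given in OpenAI (2026b).

\begin{fact}[Asadpour et al.\ 2017]\label{fact:entropy}
Let $H$ be a union of $q$ edge-disjoint spanning trees. One can compute in polynomial time weights $\lambda_e>0$ such that $L_\lambda=\sum_{e\in H}\lambda_eb_eb_e^\top$ satisfies $\lambda_eb_e^\top L_\lambda^{-1}b_e\le(1+1/q)/q$ for all $e\in H$.
\end{fact}

This is the approximate maximum-entropy distribution for the fractional tree with all entries $1/q$. By Kirchhoff's formula, the left-hand side is the marginal probability of $e$.

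The last tool is a form of the shortcut extraction theorem of OpenAI (2026a,b). The appendix derives this form from their hierarchy theorem.

\begin{lemma}\label{lem:short}
Let $H$ be a union of $r$ edge-disjoint spanning trees, where $r$ exceeds an absolute constant. One can compute in polynomial time a matrix $X\succeq0$ and a union $H_1\subseteq H$ of $q\ge(1-O(r^{-1/4}))r$ edge-disjoint spanning trees such that
\[
\mathbf{1}_S^\top X\mathbf{1}_S\le|\delta_H(S)|\quad\forall S\subseteq V,
\qquad
X\succeq\tfrac{\sqrt r}{5}\,b_eb_e^\top\quad\forall e\in H_1 .
\]
\end{lemma}

\subsection{Signing under budgets}

We sign the vectors at random, but postpone any vector that comes too close to a spectral barrier. The barriers are those of Batson et al.\ (2012), in a randomized online form close to Lee and Sun (2015) and Cohen et al.\ (2016). The new point is that the postponed set is light in every budget, with an exponential tail that does not depend on the dimension.

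\begin{lemma}\label{lem:sign}
Let $0<\theta\le1/2$. Let $v_1,\dots,v_m$ satisfy $\sum_ev_ev_e^\top\preceq I$ and $\|v_e\|^2\le\theta^3$, and let $w^1,\dots,w^K\in[0,1]^m$, with $K\ge2$ and all data rational. One can find in expected polynomial time a set $A\subseteq[m]$ such that
\begin{align}
\Big\|\sum_{e\in A}v_ev_e^\top-\frac12\sum_{e=1}^mv_ev_e^\top\Big\|&=O(\theta),\label{eq:spec}\\
w^k(A)&\le\big(\tfrac12+O(\theta)\big)\,w^k([m])+O(\theta^{-2}\log K)\qquad\forall k\in[K].\label{eq:budget}
\end{align}
\end{lemma}

\begin{proof}
Set $B_0^+=B_0^-=\theta I$. For $e=1,\dots,m$, compute $\rho_e^\pm=v_e^\top(B^\pm_{e-1})^{-1}v_e$. If both numbers are at most $\theta$, draw $s_e\in\{-1,1\}$ uniformly. Otherwise, \emph{postpone} $e$ and set $s_e=0$. In both cases, let
\[
B_e^\pm=B_{e-1}^\pm+(\theta\mp s_e)\,v_ev_e^\top .
\]
The coefficient $\theta\mp s_e$ is at least $-1$, and it can be negative only when $\rho^\pm_e\le\theta<1$. Hence all these matrices are positive definite. From $B_m^\pm\succ0$ we obtain
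\begin{equation}\label{eq:partial}
\Big\|\sum_es_ev_ev_e^\top\Big\|\le2\theta .
\end{equation}

The postponed set is $J^+\cup J^-$, where $J^\pm=\{e:\rho_e^\pm>\theta\}$. Fix $w\in[0,1]^m$. We claim that
\begin{equation}\label{eq:mgf}
\Ex\exp\big(\tfrac12\theta^2w(J^\pm)\big)\le\exp\big(\theta^3w([m])\big).
\end{equation}
By symmetry it suffices to treat $J^+$. Define
\[
W_e=\theta\sum_{f>e}w_fv_fv_f^\top,
\qquad
Z_e=\frac{\det(B_e^++W_e)}{\det B_e^+}.
\]
Then $Z_m=1$ and $Z_0=\det(I+\sum_fw_fv_fv_f^\top)\le\exp(\theta^3w([m]))$. Condition on the first $e-1$ steps, and write
\[
\rho=\rho^+_e,\qquad \rho'=v_e^\top(B^+_{e-1}+W_{e-1})^{-1}v_e\in[0,\rho],\qquad a=\theta-s_e .
\]
The matrix determinant lemma gives
\[
\frac{Z_e}{Z_{e-1}}=\frac{1+(a-\theta w_e)\rho'}{1+a\rho}.
\]

Suppose first that $e$ is not postponed, so $\rho\le\theta$. The ratio is at most $(1+a\rho')/(1+a\rho)$. The expectation of this bound is an affine function of $\rho'$. It equals $1$ at $\rho'=\rho$. At $\rho'=0$, it equals
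\[
\frac{1+\theta\rho}{(1+\theta\rho)^2-\rho^2},
\]
which is at most $1$ because $\rho^2\le\theta\rho$. Thus the conditional expectation of $Z_e/Z_{e-1}$ is at most $1$.

Suppose next that $e$ is postponed. Then $a=\theta$ and $a-\theta w_e\ge0$, so
\[
\frac{Z_e}{Z_{e-1}}\le\frac{1+\theta(1-w_e)\rho}{1+\theta\rho}=1-w_e\,\frac{\theta\rho}{1+\theta\rho}\le1 .
\]
If moreover $e\in J^+$, then $\rho>\theta$ and the ratio is at most $\exp(-\theta^2w_e/2)$. It follows that $Z_e\exp(\frac12\theta^2w(J^+\cap[e]))$ is a supermartingale, which proves \eqref{eq:mgf}.

Given the past, each $s_e$ is zero or a uniform sign. Hence we also have $\Ex\exp(\theta\sum_es_ew_e)\le\exp(\theta^2w([m])/2)$. Let $\Lambda=\ln(6K)$. By Markov's inequality and a union bound over $3K$ events, with probability at least $1/2$ we have, for all $k$,
\[
w^k(J^\pm)\le2\theta\,w^k([m])+\frac{2\Lambda}{\theta^2},
\qquad
\sum_es_ew_e^k\le\frac\theta2\,w^k([m])+\frac\Lambda\theta .
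\]
We repeat the process until these inequalities hold. We then sign the postponed vectors with Fact~\ref{fact:KS}, and let $A$ be the set of all indices with sign $+1$. The postponed vectors add $O(\theta^{3/2})$ to \eqref{eq:partial}, which gives \eqref{eq:spec}. Whatever their signs,
\[
2w^k(A)\le w^k([m])+\sum_{e\notin J^+\cup J^-}s_ew^k_e+w^k(J^+)+w^k(J^-),
\]
which gives \eqref{eq:budget}.
\end{proof}

\subsection{Repeated halving}

\begin{lemma}\label{lem:half}
There is an absolute constant $r_0$ with the following property. Let $H$ be a union of $r\ge r_0$ edge-disjoint spanning trees, with edge weights $w^1,\dots,w^K$ in $[0,1]$. One can find in expected polynomial time a union $H'\subseteq H$ of $r'$ edge-disjoint spanning trees, with $1\le r'\le r/2$, such that for all $S$ and $k$,
\begin{align*}
|\delta_{H'}(S)|/r'&\le\big(1+O(r^{-1/8})\big)\,|\delta_H(S)|/r,\\
w^k(H')/r'&\le\big(1+O(r^{-1/8})\big)\,w^k(H)/r+O(r^{-3/4}\log K).
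\end{align*}
\end{lemma}

\begin{proof}
Let $\theta=1/\lfloor r^{1/8}\rfloor$. Take $X$, $H_1$ and $q$ from Lemma~\ref{lem:short}, and apply Fact~\ref{fact:entropy} to $H_1$. For $e\in H_1$, define
\[
f_e=(X+L_H)^{-1/2}b_e,\qquad g_e=\lambda_e^{1/2}L_\lambda^{-1/2}b_e,\qquad v_e=\tfrac12(f_e,g_e).
\]
We have $\sum_ef_ef_e^\top\preceq I$ and $\sum_eg_eg_e^\top=I$, so $\sum_ev_ev_e^\top\preceq I/2$. Moreover, $\|f_e\|^2\le5r^{-1/2}$ and $\|g_e\|^2\le(1+1/q)/q$, so $\|v_e\|^2\le\theta^3/2$ for large $r$. Apply Lemma~\ref{lem:sign} to rational approximations of the $v_e$ with error at most $|H_1|^{-2}$. They satisfy its hypotheses, and the total error in \eqref{eq:spec} is $O(1/|H_1|)=O(\theta)$. The two diagonal blocks of \eqref{eq:spec} give
\begin{equation}\label{eq:blocks}
L_A\preceq\tfrac12L_{H_1}+O(\theta)(X+L_H),
\qquad
\sum_{e\in A}g_eg_e^\top\succeq\big(\tfrac12-O(\theta)\big)I .
\end{equation}
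Evaluating the first inequality at $\mathbf{1}_S$ yields $|\delta_A(S)|\le(\frac12+O(\theta))|\delta_H(S)|$.

The second inequality certifies a packing, as in OpenAI (2026a). Fix a partition $\PP$. The vectors $g_e$ of the edges inside its parts span a space of dimension at most $n-|\PP|$. The orthogonal projection $P$ onto the complement of this space has trace at least $|\PP|-1$. Therefore
\[
\big(\tfrac12-O(\theta)\big)(|\PP|-1)\le\sum_{e\in A}\|Pg_e\|^2\le\frac{1+1/q}{q}\,|\delta_A(\PP)| .
\]
By Fact~\ref{fact:NWT}, $A$ contains $r'$ edge-disjoint spanning trees, with $(\frac12-O(\theta))r\le r'\le r/2$. Let $H'$ be their union. Dividing the cut bound and \eqref{eq:budget} by $r'$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
Let $r=|E|$, and take $\lfloor2rx_e\rfloor$ copies of each edge $e$, with the weights of $e$. A partition $\PP$ with at least two parts is crossed by at least $2r(|\PP|-1)-r\ge r(|\PP|-1)$ copies. Hence the copies contain a union $H$ of $r$ edge-disjoint spanning trees. It satisfies $|\delta_H(S)|/r\le2x(\delta(S))$ and $w^k(H)/r\le2w^k\cdot x$.

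Apply Lemma~\ref{lem:half} until fewer than $r_0$ trees remain. The number of trees is at least halved in each round, so the sums of $r^{-1/8}$ and $r^{-3/4}$ over all rounds are $O(1)$. The multiplicative losses thus have a bounded product, and the additive losses total $O(\log K)$. Any one of the remaining trees satisfies the theorem, at the price of a further factor $r_0$.
\end{proof}

\section{Approximation of \textsc{LocRob}-$\Pi$}\label{sec:approx}

We first show that a thin tree spends little on long edges, in every metric. We need Bourgain's theorem in the form given by its standard proof.

\begin{fact}[Bourgain 1985, Linial et al.\ 1995]\label{fact:bourgain}
For every finite metric space $(R,d)$ with $|R|\ge2$, there is a random nonempty set $A\subseteq R$ such that $\Ex\,|d(a,A)-d(b,A)|\ge d(a,b)/O(\log|R|)$ for all $a,b\in R$.
\end{fact}

\begin{lemma}\label{lem:long}
There is an absolute integer $N_0$ with the following property. Let $T$ be $C$-thin with respect to a point $x$ of the spanning tree polytope, and let $d$ be a metric on $V$ with $d\cdot x\le B$, where $B>0$. For every $N\ge N_0$, the edges of $T$ longer than $B/N$ have total length $O(CB\log N)$.
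\end{lemma}

\begin{proof}
Every nontrivial cut has $x$-weight at least $1$. Integrating over the cuts $\{i:\varphi(i)\le t\}$, we obtain for each $\varphi:V\to\mathbb{R}$
\begin{align}
\max\varphi-\min\varphi&\le\sum_{\{i,j\}\in E}x_{ij}|\varphi(i)-\varphi(j)|,\label{eq:range}\\
\sum_{\{i,j\}\in T}|\varphi(i)-\varphi(j)|&\le C\sum_{\{i,j\}\in E}x_{ij}|\varphi(i)-\varphi(j)|.\label{eq:coarea}
\end{align}

Let $s=B/N^2$, and let $R\subseteq V$ be a maximal set with pairwise distances greater than $s$. Every vertex is within distance $s$ of $R$. If $|R|=1$, no edge is longer than $2s\le B/N$, so assume $|R|\ge2$. The functions $\varphi_a=(s/2-d(\cdot,a))^+$, $a\in R$, have disjoint supports, and each takes the values $0$ and $s/2$. We have $\sum_a|\varphi_a(i)-\varphi_a(j)|\le d(i,j)$. This is clear if only one term is nonzero. If the terms of $a$ and $b$ are both nonzero, their sum has the form $s-d(i,a)-d(j,b)\le d(i,j)$. Summing \eqref{eq:range} over $a\in R$ now gives $|R|s/2\le B$, that is, $|R|\le2N^2$.

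Apply Fact~\ref{fact:bourgain} to $R$, with distortion $1\le\Delta=O(\log N)$, and set $\varphi=d(\cdot,A)$ on all of $V$. This function is $1$-Lipschitz. Let $d(i,j)>B/N=Ns$. Moving $i$ and $j$ to their nearest points of $R$, we get
\[
\Ex\,|\varphi(i)-\varphi(j)|\ge\frac{d(i,j)-2s}{\Delta}-2s\ge\frac{d(i,j)}{2\Delta},
\]
provided $N\ge8\Delta$, which holds for $N\ge N_0$. The right-hand side of \eqref{eq:coarea} is at most $CB$. Taking expectations, the long edges of $T$ have total length at most $2\Delta CB$.
\end{proof}

\begin{theorem}\label{thm:main}
In every metric space, \ROB{mst} has an $O(\log\log K)$-approximation algorithm that runs in expected polynomial time. The same holds for \ROB{tsp} and \ROB{stp} in complete graphs.
\end{theorem}

\begin{proof}
For $i\ne j$, let $d^k_{ij}=\max\{d(a,b):a\in\U_i^k,\,b\in\U_j^k\}$, and let $d^k_{ii}=0$. Each $d^k$ is a metric on $V$. Bougeret et al.\ (2024) prove that, for a product set, the sum of the maximum distances over any edge set is at most $9$ times its worst-case length. Applying this to each of the $K$ product sets gives
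\begin{equation}\label{eq:nine}
c(F)\le\max_kd^k(F)\le9\,c(F)\qquad\forall F\subseteq E.
\end{equation}
The algorithm for \textsc{mst} has three steps.
\begin{enumerate}
\item By linear programming, find a point $x$ of the spanning tree polytope that minimizes $B=\max_kd^k\cdot x$. If $B=0$, return any spanning tree in the support of $x$.
\item Let $N=\max\{N_0,\lceil\log K\rceil\}$. Set $w^k_e=Nd^k_e/B$ if $d_e^k\le B/N$, and $w_e^k=0$ otherwise.
\item Return the tree $T$ given by Theorem~\ref{thm:thin} for $x$ and $w^1,\dots,w^K$.
\end{enumerate}
By \eqref{eq:nine}, $B\le9\,\OPT$. Fix $k$. Since $w^k\cdot x\le N$, the edges of $T$ with $d^k_e\le B/N$ have total length
\[
\frac BN\,w^k(T)\le\frac BN\,C\,(N+\log K)\le2CB .
\]
By Lemma~\ref{lem:long}, the other edges have total length $O(B\log N)$. Hence $c(T)\le\max_kd^k(T)=O(\log\log K)\,\OPT$.

Now let $\GG$ be complete. For \textsc{tsp}, the optimal spanning tree costs no more than the optimal tour, and the depth-first order of $T$ costs at most $2c(T)$. For \textsc{stp}, we run the algorithm on the terminals alone. Listing the terminals in a depth-first order of an optimal Steiner tree gives a spanning path on them that is at most twice as long in every scenario. We again lose only a factor $2$.
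\end{proof}

\begin{remark}\label{rem:euclid}
If the finite subsets of $\mathcal{M}$ embed into $\ell_1$ with distortion $\Delta$, summing \eqref{eq:coarea} over the coordinates shows that the same tree satisfies $c(T)\le C\Delta B$. The ratio is thus $O(1)$, whatever $K$, in Euclidean spaces of any dimension. It is also $O(1)$ in planar road networks, which have constant distortion by OpenAI (2026c). This observation needs only the thin tree theorem of OpenAI (2026b). By Proposition~\ref{prop:line}, the constant cannot be made arbitrarily close to $1$ unless $\mathcal{P}=\mathcal{NP}$.
\end{remark}

\begin{remark}
In incomplete graphs, \ROB{stp} loses the benefit of the metric. Given arbitrary nonnegative cost vectors $c^1,\dots,c^K$, subdivide every edge. In scenario $k$, place the original vertices at $0\in\mathbb{R}$ and the new vertex of edge $e$ at $c_e^k/2$. With two terminals, this is the min-max shortest path problem with arbitrary costs.
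\end{remark}

\section{Concluding remarks}

We have determined the approximability of spanning trees under correlated locational uncertainty, and of tours and Steiner trees in complete graphs, up to a factor $O(\log\log\log K)$. Under the randomized version of the assumption of Theorem~\ref{thm:hard}, the best ratio is $(\log\log K)^{1-o(1)}$ in general metric spaces. In Euclidean spaces a constant ratio is attainable.

Two questions remain. The first is to close the triple-logarithmic gap. The second is to find a practical algorithm with a similar guarantee: ours solves many semidefinite programs and its constants are large. Since Lemma~\ref{lem:sign} does not refer to graphs, it may also help in other rounding problems that combine spectral and linear constraints.

\section*{References}
\begingroup\small\parindent=0pt\parskip=3pt

Aissi H, Bazgan C, Vanderpooten D (2005) Approximation complexity of min-max (regret) versions of shortest path, spanning tree, and knapsack. \emph{Proc.\ ESA}.

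Anari N, Oveis Gharan S (2015) Effective-resistance-reducing flows, spectrally thin trees, and asymmetric TSP. \emph{Proc.\ FOCS}.

Arora S, Lund C, Motwani R, Sudan M, Szegedy M (1998) Proof verification and the hardness of approximation problems. \emph{J.\ ACM} 45(3).

Asadpour A, Goemans MX, M\k{a}dry A, Oveis Gharan S, Saberi A (2017) An $O(\log n/\log\log n)$-approximation algorithm for the asymmetric traveling salesman problem. \emph{Oper.\ Res.} 65(4).

Batson J, Spielman DA, Srivastava N (2012) Twice-Ramanujan sparsifiers. \emph{SIAM J.\ Comput.} 41(6).

Blauth J, Zenklusen R (2026) A framework for cost-preserving rounding with applications to laminar thin trees. arXiv:2611.18399.

Bougeret M, Omer J, Poss M (2023) Optimization problems in graphs with locational uncertainty. \emph{INFORMS J.\ Comput.} arXiv:2109.00389.

Bougeret M, Omer J, Poss M (2024) Approximating optimization problems in graphs with locational uncertainty. \emph{Discrete Math.\ Theor.\ Comput.\ Sci.} 26(3). arXiv:2206.08187.

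Bourgain J (1985) On Lipschitz embedding of finite metric spaces in Hilbert space. \emph{Israel J.\ Math.} 52.

Chekuri C, Vondr\'ak J, Zenklusen R (2010) Dependent randomized rounding via exchange properties of combinatorial structures. \emph{Proc.\ FOCS}.

Citovsky G, Mayer T, Mitchell JSB (2017) TSP with locational uncertainty: the adversarial model. \emph{Proc.\ SoCG}. arXiv:1705.06180.

Cohen MB, Musco C, Pachocki J (2016) Online row sampling. \emph{Proc.\ APPROX/RANDOM}.

Cunningham WH (1985) Optimal attack and reinforcement of a network. \emph{J.\ ACM} 32(3).

Edmonds J (1965) Minimum partition of a matroid into independent subsets. \emph{J.\ Res.\ Nat.\ Bur.\ Standards} 69B.

Ezeunala, Jiang (2026) Preprint on constructive rank-one matrix discrepancy. Cited here through OpenAI (2026b).

Feige U (1998) A threshold of $\ln n$ for approximating set cover. \emph{J.\ ACM} 45(4).

Gr\"otschel M, Lov\'asz L, Schrijver A (1988) \emph{Geometric Algorithms and Combinatorial Optimization} (Springer).

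Harvey NJA, Olver N (2014) Pipage rounding, pessimistic estimators and matrix concentration. \emph{Proc.\ SODA}.

Kasperski A, Zieli\'nski P (2011) On the approximability of robust spanning tree problems. \emph{Theoret.\ Comput.\ Sci.} 412. arXiv:1004.2891.

Kasperski A, Zieli\'nski P (2018) Approximating some network problems with scenarios. arXiv:1806.08936.

Lee YT, Sun H (2015) Constructing linear-sized spectral sparsification in almost-linear time. \emph{Proc.\ FOCS}.

Linial N, London E, Rabinovich Y (1995) The geometry of graphs and some of its algorithmic applications. \emph{Combinatorica} 15(2).

Marcus AW, Spielman DA, Srivastava N (2015) Interlacing families II: mixed characteristic polynomials and the Kadison--Singer problem. \emph{Ann.\ of Math.} 182(1).

Nash-Williams CStJA (1961) Edge-disjoint spanning trees of finite graphs. \emph{J.\ London Math.\ Soc.} 36.

OpenAI (2026a) The strong thin tree conjecture. Preprint, 23 September, \texttt{github.com/openai/math}.

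OpenAI (2026b) A polynomial-time construction of strong thin trees. Preprint, 23 September, same repository.

OpenAI (2026c) Planar graph metrics embed into $L_1$ with constant distortion. Preprint, 23 September, same repository.

Raz R (1998) A parallel repetition theorem. \emph{SIAM J.\ Comput.} 27(3).

Tutte WT (1961) On the problem of decomposing a graph into $n$ connected factors. \emph{J.\ London Math.\ Soc.} 36.

\endgroup

\appendix
\section{Computing the shortcut matrix}

We prove Lemma~\ref{lem:short}. The dyadic selection of partitions below comes from OpenAI (2026a), and the idea of adjusting fractional capacities by convex steps comes from OpenAI (2026b).

\subsection{Definitions and the hierarchy theorem}

For distinct $i,j,l\in V$, let $\Delta_{ijl}=b_{ij}b_{ij}^\top+b_{jl}b_{jl}^\top-b_{il}b_{il}^\top$. Define
\begin{align*}
\mathcal{N}&=\{Z\succeq0:\langle\Delta_{ijl},Z\rangle\ge0\text{ for all }i,j,l\},\\
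\DD_G&=\{D\succeq0:\langle D,Z\rangle\le\langle L_G,Z\rangle\text{ for all }Z\in\mathcal{N}\}.
\end{align*}
The set $\DD_G$ is convex and contains $0$, and $\DD_G\subseteq\DD_H$ when $G\subseteq H$. If $z$ is the centered indicator vector of a set $S$, then $zz^\top\in\mathcal{N}$. Hence every $D\in\DD_H$ satisfies $\mathbf{1}_S^\top D\mathbf{1}_S\le|\delta_H(S)|$.

A \emph{hierarchy} is a laminar family of nonempty subsets of $V$ that contains $V$ and all singletons. For a member $A\ne V$, let $A^*$ be the smallest member that strictly contains $A$, and let $O_G(A)$ be the set of edges of $G$ between $A$ and $A^*\setminus A$. A single vertex counts as $h$-edge-connected for every $h$.

\begin{fact}[OpenAI 2026b, Section 2, hierarchy bound for the metric test cone]\label{fact:hier}
There is an absolute constant $h_0$ with the following property. Let $h\ge h_0$ be an integer, and consider a hierarchy whose members all induce $h$-edge-connected subgraphs of a multigraph $G$. Then some positive definite $D\in\DD_G$ satisfies
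\[
\sum_{e\in O_G(A)}b_e^\top D^{-1}b_e\le h^{-31/40}\,|O_G(A)|
\]
for every member $A\ne V$ with $|O_G(A)|\ge|\delta_G(A)|/h$.
\end{fact}

Fix $H$ and $r$ as in Lemma~\ref{lem:short}, and set
\[
m=|E(H)|,\quad h=\lfloor r/2\rfloor,\quad\sigma=\lfloor\sqrt h\rfloor,\quad\beta=16h^{-1/4},\quad\eta=\frac1{2m}.
\]
Let $\mathcal{A}$ be the set of $a\in[0,1]^{E(H)}$ for which some $D\in\DD_H$ satisfies $D\succeq\sigma a_eb_eb_e^\top$ for all $e$. It is convex. It is also compact, because the identity lies in $\mathcal{N}$ and so bounds the trace on $\DD_H$. For nonnegative capacities $y$ on a spanning subgraph $G$ of $H$, define the \emph{strength}
\[
\psi(y)=\min_{|\PP|\ge2}\frac{y(\delta_G(\PP))}{|\PP|-1}.
\]

\subsection{One step}

\begin{lemma}\label{lem:step}
Let $r$ be large, let $G$ be a spanning subgraph of $H$, and let $y\in[2\eta,1]^{E(G)}$ satisfy $\psi(y)\ge3r/4$. For $a\in\mathcal{A}$, define $y^a\in[0,1]^{E(G)}$ by $y^a_e=(1-\eta)y_e+\eta(2a_e-1)$. Then some $a\in\mathcal{A}$ satisfies $\psi(y^a)\ge(1-2\eta\beta)\psi(y)$.
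\end{lemma}

\begin{proof}
Let $\kappa=(1-2\eta\beta)\psi(y)$. For large $r$, we have $\beta\le1/2$ and $\kappa\ge h$. Since $y\le1$, the graph $G$ is $h$-edge-connected. We first show that for every chain of partitions, ordered by refinement, some $a\in\mathcal{A}$ satisfies
\begin{equation}\label{eq:chain}
y^a(\delta_G(\PP))\ge\kappa(|\PP|-1)\qquad\text{for all $\PP$ in the chain.}
\end{equation}
The partition $\{V\}$ can be ignored.

\emph{Chains with well-connected parts.} Suppose that all parts induce $h$-edge-connected subgraphs. Group the partitions by the value of $\lfloor\log_2|\delta_G(\PP)|\rfloor$, and keep the finest one in each group. List the kept partitions from fine to coarse as $\PP_0,\dots,\PP_{\ell-1}$. Let $\PP_\ell=\{V\}$ and $M_j=|\delta_G(\PP_j)|$. Their parts and the singletons form a hierarchy, for which Fact~\ref{fact:hier} gives a matrix $D$. Set $a_e=\min\{1,1/(\sigma b_e^\top D^{-1}b_e)\}$ on $E(G)$ and $a_e=0$ elsewhere. Then $a\in\mathcal{A}$, and every member $A\neq V$ satisfies
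\[
\sum_{e\in O_G(A)}(1-a_e)\le h^{-1/4}|\delta_G(A)|.
\]
This is immediate when $|O_G(A)|<|\delta_G(A)|/h$. Otherwise it follows from Fact~\ref{fact:hier} and $1-a_e\le\sigma b_e^\top D^{-1}b_e$.

Each edge of $\delta_G(\PP_j)\setminus\delta_G(\PP_{j+1})$ lies in $O_G(A)$ for a part $A$ of $\PP_j$. The sum of $1-a_e$ over these edges is therefore at most $2h^{-1/4}M_j$. Let $\PP$ belong to the group of $\PP_i$. Then $\delta_G(\PP)\subseteq\delta_G(\PP_i)$ and $\sum_{j\ge i}M_j\le4M_i\le8|\delta_G(\PP)|$. Hence $\sum_{e\in\delta_G(\PP)}(1-a_e)\le\beta|\delta_G(\PP)|$. Using $y\le1$, we obtain
\[
y^a(\delta_G(\PP))\ge(1-\eta)\,y(\delta_G(\PP))+\eta(1-2\beta)|\delta_G(\PP)|\ge(1-2\eta\beta)\,y(\delta_G(\PP)),
\]
which implies \eqref{eq:chain}.

\emph{Arbitrary chains.} Refine each $\PP$ into $\PP'$ by repeatedly splitting a part along a cut of its induced subgraph with fewer than $h$ edges. The parts of $\PP'$ are the maximal subsets of parts of $\PP$ that induce $h$-edge-connected subgraphs, so the partitions $\PP'$ again form a chain. Take the vector $a$ of the previous case for this chain. The refinement adds at most $h(|\PP'|-|\PP|)$ crossing edges, and $y^a\le1$. Thus
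\[
y^a(\delta_G(\PP))\ge\kappa(|\PP'|-1)-h(|\PP'|-|\PP|)\ge\kappa(|\PP|-1).
\]

\emph{All partitions at once.} Let $\mathcal{Q}$ be the set of vectors that dominate $\kappa$ times a point of the spanning tree polytope of $G$. Its members have strength at least $\kappa$. Suppose that the compact convex set $\{y^a:a\in\mathcal{A}\}$ does not meet $\mathcal{Q}$. By separation, some cost vector $\xi\ge0$ satisfies $\xi\cdot y^a<\kappa\,\mathrm{mst}(\xi)$ for all $a\in\mathcal{A}$, where $\mathrm{mst}(\xi)$ is the minimum cost of a spanning tree of $G$. For $t\ge0$, let $\PP^t$ be the partition into the components of $\{e:\xi_e\le t\}$. These partitions form a chain, and the corresponding vector $a$ from \eqref{eq:chain} satisfies
\[
\xi\cdot y^a\ge\int_0^\infty y^a(\delta_G(\PP^t))\,dt\ge\kappa\int_0^\infty(|\PP^t|-1)\,dt=\kappa\,\mathrm{mst}(\xi).
\]
This is a contradiction.
\end{proof}

The step can be computed with a slightly larger loss. The identity is positive definite and satisfies the triangle constraints of $\mathcal{N}$ strictly. By conic duality, $a\in\mathcal{A}$ if and only if there are $D$ and $\mu$ with
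\[
0\le a\le1,\qquad\mu\ge0,\qquad D\succeq\sigma a_eb_eb_e^\top\quad\forall e,\qquad D+\sum\mu_{ijl}\Delta_{ijl}\preceq L_H .
\]
This region is polynomially bounded, since taking traces gives $\operatorname{tr}D+2\sum\mu_{ijl}\le2m$. It contains a ball of inverse-polynomial radius around the point with $D=L_H/2$, $a_e=1/(4\sigma)$ and small equal $\mu_{ijl}$. The function $a\mapsto\psi(y^a)$ is concave, and its value and a minimizing partition can be computed in polynomial time (Cunningham 1985). The ellipsoid method (Gr\"otschel et al.\ 1988) therefore finds, in polynomial time, a feasible rational point $(a,D,\mu)$ of size polynomial in $m$ such that
\begin{equation}\label{eq:computed}
\psi(y^a)\ge(1-3\eta\beta)\,\psi(y).
\end{equation}

\subsection{Combining the steps}

\begin{proof}[Proof of Lemma~\ref{lem:short}]
Start with $G=H$ and $y=\mathbf{1}$, so that $\psi(y)=r$. Perform $\tau=2/\eta=4m$ rounds. In round $t$, delete from $G$ the edges with $y_e<2\eta$, compute $a^t$ and $D^t$ satisfying \eqref{eq:computed}, and replace $y$ by $y^{a^t}$.

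Each edge is deleted at most once, so the deletions reduce the strength by at most $2\eta m=1$ in total. Throughout the process, the strength is thus at least
\[
(1-3\eta\beta)^\tau r-1\ge(1-6\beta)r-1\ge3r/4
\]
for large $r$, and Lemma~\ref{lem:step} remains applicable. As $y\le1$, Fact~\ref{fact:NWT} yields $q=\lfloor(1-6\beta)r-1\rfloor$ edge-disjoint spanning trees in the final graph $G$. Let $H_1$ be their union.

Let $\alpha_t=\eta(1-\eta)^{\tau-t}$ and $X=\sum_{t=1}^\tau\alpha_tD^t$. Since $\sum_t\alpha_t\le1$, we have $X\in\DD_H$, which gives the bound on cuts. Round $t$ replaces $(1+y_e)/2$ by $(1-\eta)(1+y_e)/2+\eta a^t_e$. The final capacity of an edge $e\in H_1$ therefore satisfies
\[
\frac12\le\frac{1+y_e}{2}=(1-\eta)^\tau+\sum_t\alpha_ta_e^t\le\exp(-2)+\sum_t\alpha_ta^t_e .
\]
Hence $\sum_t\alpha_ta_e^t\ge1/3$, and $X\succeq\frac\sigma3b_eb_e^\top\succeq\frac{\sqrt r}5b_eb_e^\top$ for large $r$.
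\end{proof}

\end{document}
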